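# Phantom vortices without orbital truncation: a closed-form solution and permanence in large condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phantom vortex is a phase singularity in one fragment of a Bose gas whose core is filled by the other fragments. The evidence that stirring creates such vortices has come from simulations, limited in orbital number, particle number and duration. Here we derive their formation from the many-body Schrödinger equation at weak coupling, with all orbitals retained. For gentle stirring at or just below the critical frequency, we solve the large-$N$ dynamics in closed form. The solution gives the occupations, the natural orbitals and the position of every phantom vortex. The gas can hide any angular momentum between $0$ and $\hbar$ per particle, whereas the Gross-Pitaevskii solution absorbs none. We then show that subcritical stirring with $N$-independent parameters creates a macroscopically occupied phantom vortex in a time of order $\ln N$. In both cases, conservation laws keep a phantom vortex in the gas at all later times.

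## Introduction

A condensate described by a single orbital has a hole in its density wherever it has a vortex. A fragmented condensate need not, because each of its macroscopically occupied orbitals can vanish where the others do not.

Weiner, Tsatsos, Cederbaum and Lode [1] found this effect in a two-dimensional gas stirred too slowly for Gross-Pitaevskii (GP) theory to nucleate vortices. They called the hidden singularities *phantom vortices*. Their main simulation used $N=100$ bosons and four orbitals, and they observed that fragmentation starts later as $N$ grows. Related simulations have treated other stirrers [2], single-shot images [3] and multiply charged vortices [4]. Such calculations cannot decide whether the effect survives with all orbitals, at arbitrarily large $N$, or for arbitrarily long times. Indeed, at any fixed time the gas condenses completely as $N\to\infty$ [5].

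More is known about stationary states at weak coupling. The lowest states with angular momentum $L\le N$ are explicit, and they are degenerate at the critical frequency [6–8]. Their mean-field counterparts and their quadrupole and octupole content are also known [9,10]. The two studies closest to ours add an elliptic deformation. Parke *et al.* [11] diagonalized it numerically among the degenerate states and found superpositions of mirror-image vortex configurations. Dagnino *et al.* [12] found two dominant natural orbitals of opposite parity, linked them to a mean-field instability, and simulated frequency sweeps for small $N$; see also [13]. The idea that an instability limits mean-field theory to times of order $\ln N$ is also established in the literature [14].

Here we prove two theorems on the real-time dynamics of the Hamiltonian of Ref. [1], starting from its ground state. The first replaces the simulated state by formulas. The second shows that phantom vortices survive $N\to\infty$ at fixed coupling, frequency and anisotropy. To our knowledge, neither the time-dependent solution nor a proof of formation and permanence has been given before. The derivations are in the Supplementary Information.

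## System Description

In oscillator units, and in the frame rotating at frequency $\omega$, the Hamiltonian is

$$
\mathcal H=\sum_i\Big[-\tfrac12\nabla^2+\tfrac12r^2-\omega l+\eta(t)\,q\Big]_i+\frac g{N-1}\sum_{i<j}W(\mathbf r_i-\mathbf r_j).\tag{1}
$$

Here $l$ is the angular momentum, $L=\sum_il_i$, and $q=(x^2-y^2)/2$. The potential $W$ is a normalized Gaussian of any fixed width $\sigma>0$, and $g>0$. The gas starts in the ground state of the round trap at rest. The anisotropy $\eta$ is switched on and later off.

The natural orbitals and occupations are the eigenfunctions and eigenvalues of the one-body reduced density matrix $\rho^{(1)}$, whose trace is $N$. Its diagonal is the density $\rho$. Equation (1) and the initial state are invariant under inversion of all coordinates. The natural orbitals can therefore be chosen even or odd, while the GP orbital stays even forever.

With $z=x+iy$, the lowest Landau level (LLL) is spanned by $\varphi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$. Two LLL particles with relative angular momentum $m$ have interaction energy

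$$
V_m=\frac1{2\pi(1+\sigma^2)}\Big(\frac{\sigma^2}{1+\sigma^2}\Big)^m .
$$

To first order in $g$, a vortex enters the ground state at

$$
\omega_c=1-g\nu_N,\qquad \nu_N=\frac N{N-1}\,\nu_c,\qquad \nu_c=\frac{V_0-V_2}4 .
$$

We call stirring subcritical if $\omega<\omega_c$.

## Analytical Results

We first consider gentle stirring. Let $f$ be a continuous, piecewise smooth pulse of finite duration that vanishes at both ends, such as the trapezoid of Ref. [1]. Fix $\Delta\ge0$ and set

$$
\omega=\omega_c-g\mu\Delta,\qquad \eta(t)=g\mu f(g\mu t).
$$

The outcome is governed by one complex equation in the slow time $g\mu t$:

$$
i\dot w=2\Delta w+\frac f2\Big(1-\frac32|w|-\frac{w^2}{2|w|}\Big),\qquad w(0)=0.\tag{2}
$$

Its right-hand side is Lipschitz, and $|w|$ stays below $1$. For $0<s=|w|<1$, define the normalized orbitals

$$
u_\pm=\frac{e^{-s(1-s)/2}}{\sqrt{1-s}}\,(1-s^2\pm\zeta)\,e^{\mp\zeta}\,\varphi_0,\qquad \zeta=\sqrt{-(1-s)w}\;z.\tag{3}
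$$

**Theorem 1.** *Let $w\neq0$ be the solution of (2) at the end of the pulse. Take $g\to0$, then $\mu\to0$, then $N\to\infty$.*

*(a) At the end of the pulse, $\langle L\rangle/N\to s^2$ and, in trace norm,*

$$
\rho^{(1)}/N\to\tfrac12|u_+\rangle\langle u_+|+\tfrac12|u_-\rangle\langle u_-|.\tag{4}
$$

*(b) For any choice of later observation times, every limit point of $\rho^{(1)}/N$ is an average of rotated copies of (4).*

*(c) For the same protocol, the GP orbital tends to $\varphi_0$ and its angular momentum tends to zero.*

At $\Delta=0$, Eq. (2) is solved by $w=-is$ with $\dot s=f(1-s)/2$. For $\eta\ge0$ the absorbed angular momentum therefore depends only on the pulse area:

$$
\frac{\langle L\rangle}N\to\big(1-e^{-A/2}\big)^2,\qquad A=\int\eta\,dt.\tag{5}
$$

By continuity in $\Delta$, every value in $(0,1)$ is also reached by strictly subcritical stirring.

The state (4) has exactly two natural orbitals, proportional to $u_+\pm u_-$:

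$$
\phi_{\rm e}\propto\big[(1-s^2)\cosh\zeta-\zeta\sinh\zeta\big]\varphi_0,\qquad
\phi_{\rm o}\propto\big[\zeta\cosh\zeta-(1-s^2)\sinh\zeta\big]\varphi_0 .
$$

Their relative occupations are $(1\pm\langle u_+,u_-\rangle)/2$. A Gaussian integral gives

$$
n_{\rm e,o}=\tfrac12\Big[1\pm(1+2s-4s^3)\,e^{-2s(1-s)}\Big].\tag{6}
$$

Both orbitals are entire functions times a Gaussian, so each zero is a vortex of positive charge.

- The vortices of $\phi_{\rm e}$ solve $\zeta\tanh\zeta=1-s^2$. There is a pair on the real $\zeta$ axis and an infinite row on the imaginary axis.
- The vortices of $\phi_{\rm o}$ lie at $\zeta=0$ and at the solutions of $\zeta\coth\zeta=1-s^2$. They form a row whose three innermost members have $|\zeta|<\pi/2$.

Since $u_+$ and $u_-$ have no common zero, the density is strictly positive, and all these vortices are phantom vortices. The two fragments are equally occupied when $4s^3=1+2s$, that is, at $\langle L\rangle/N\approx0.78$. The central density is then still 37% of its initial value.

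By (b), the total odd occupation and the central density keep their values after the pulse. A macroscopically occupied odd orbital, with its central phantom vortex, is thus present at all later times.

In Theorem 1 the coupling and the drive must become weaker as $N$ grows. The next result removes this requirement.

**Theorem 2.** *There are constants $c,C,d>0$, depending only on $\sigma$, with the following property. Fix a sufficiently small $\varepsilon>0$, and then a sufficiently small $g>0$. Stir with a trapezoidal pulse at*

$$
\omega=1-g(\nu_c+d\varepsilon^3),\qquad \eta_{\max}=4\sqrt2\,g\,d\,\varepsilon^4 .
$$

*Take the ramp-up sufficiently long and the ramp-down sufficiently short, both independent of $N$. Then there are plateau lengths $t_f=O(\ln N)$ such that, for all large $N$ and at all times after the pulse:*

*(a) An odd natural orbital holds at least $c\varepsilon^3N$ particles. It vanishes at the origin, and its phase winds by a positive odd multiple of $2\pi$ on a centered circle of radius less than $1$.*

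*(b) The density stays close to the vortex-free profile: $\int\big|\rho/N-|\varphi_0|^2\big|\,d\mathbf r\le C\varepsilon$.*

*If instead $t_f=o(\ln N)$, the gas is still completely condensed at the end of the pulse as $N\to\infty$.*

For comparison, an ordinary central vortex would change the integral in (b) by an amount of order one.

The proof follows the gas through the three stages of the pulse. The ramp-up carries it to an elongated even state that is unstable against the creation of octupole pairs. On the plateau, quantum fluctuations grow along this odd direction until they are macroscopic. After the ramp-down, the gas has less energy than any even condensate with the same angular momentum. It therefore cannot empty its odd orbitals again.

## Discussion

Phantom vortices occur in the untruncated dynamics, at arbitrarily large $N$, and they can be permanent. The simulation of Ref. [1] absorbed roughly three times the angular momentum of its GP counterpart. In Theorem 1 this ratio diverges. Theorem 2 shows that, in its regime, the required stirring time grows only logarithmically with $N$.

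The closed form also gives the coherence. In the state (4), the first-order correlation function $g^{(1)}$ vanishes exactly between a core of $\phi_{\rm e}$ and a core of $\phi_{\rm o}$. Between two cores of the same orbital, $|g^{(1)}|=1$. The mutual incoherence of all cores reported in Ref. [1] is therefore not a general property of phantom vortices. Equation (4) is an equal mixture of two off-center vortices, in line with the single-shot interpretation of Refs. [3,12].

Both theorems assume weak coupling and exact inversion symmetry. They do not certify the numerical values obtained in Ref. [1] at $g=17.1$. Large odd occupations are established only in the ordered limit of Theorem 1. At $N$-independent parameters, the fraction we prove is macroscopic but small.

## Supplementary Information

### S1. Notation and quoted results

Let $a$ and $a_-$ be the circular oscillator operators, with $n=a^\dagger a$ and $n_-=a_-^\dagger a_-$. Then $z=a^\dagger+a_-$ and $l=n-n_-$, and the LLL is $n_-=0$. Write $1-\omega=g(\nu_c+\delta)$, $\eta=g\kappa$ and $\tau=gt$. Up to a constant, the generator of the evolution in $\tau$ is

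$$
H=\sum_i\Big[\frac{2n_-}g+(\nu_c+\delta)l+\kappa q\Big]_i+\frac1{N-1}\sum_{i<j}W_{ij}-\frac{NV_0}2 .
$$

The GP energy is $F(u)=\langle u^{\otimes N},Hu^{\otimes N}\rangle/N$. We use the norm $\|u\|_g^2=\langle u,(1+n+n_-/g)u\rangle$. Since $W$ is bounded and $\delta,\kappa$ are small, an upper bound on $F$ bounds this norm uniformly in $g$. The same holds for the many-body energy per particle. In such states $q=(a^2+a^{\dagger2})/4+O(\sqrt g)$ in expectation.

We quote four results.

**(R1)** Suppose a sequence of $N$-boson states has bounded oscillator energy per particle. Along a subsequence, its normalized $k$-body density matrices converge in trace norm to $\int|v^{\otimes k}\rangle\langle v^{\otimes k}|\,d\mathbb P(v)$. Here $\mathbb P$ is a probability measure on normalized orbitals, the de Finetti measure. For confined bosons with bounded interaction, the ground-state energy per particle tends to the GP minimum [15]. Over $N$-independent times, $\mathbb P$ is transported by the GP flow [5].

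**(R2)** Start from the ground state, and let $\mathcal N$ count the particles outside the GP orbital. Then $\langle\mathcal N^k\rangle\le C_ke^{C_k\tau}$ uniformly in $N$. At fixed time, the state of these particles converges in norm to a pure centered Gaussian state that evolves by the linearized GP flow [16]. The dynamical estimates need only bounded $W$ and a unitary one-body evolution, so a time-dependent trap is allowed.

**(R3)** If the form $\langle\xi,h\xi\rangle+\mathrm{Re}\langle k,\xi\otimes\xi\rangle$ is positive definite, its normally ordered second quantization is at least $-\frac12\|h^{-1/2}k\|_{\rm HS}^2$ [17].

**(R4)** Suppose the Hessian at a stationary GP state, taken modulo phase, is invertible and has exactly one negative direction. Then the linearization has exactly one eigenvalue with positive real part, and it is real and simple [18].

We also use the persistence of exponential dichotomies under small bounded perturbations, and the strong unstable manifold theorem [19].

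### S2. States of zero energy

The positivity structure and the states in this section are those of Refs. [6–10]. We derive the precise statements needed below.

Put $U_m=V_m-V_0+2\nu_cm$. Then $U_0=U_2=0$, and strict convexity of $V_m$ gives $U_m>0$ for $m\ge4$. Let $P_m$ project a pair onto relative angular momentum $m$, which is even for bosons. The relative angular momenta of all pairs add up to $N(L-L_{\rm cm})/2$. Hence, on the LLL and at $\omega=\omega_c$, $\kappa=0$, the operator $H$ becomes

$$
K_N=\nu_NL_{\rm cm}+\frac1{N-1}\sum_{i<j}\sum_{m\ge4}U_mP^{ij}_m\ge0 .
$$

Likewise, at $\delta=\kappa=0$ the functional $F$ becomes

$$
K(u)=\nu_c|\langle a\rangle|^2+\frac12\sum_{m\ge4}U_m\|P_m\,u\otimes u\|^2\ge0 .\tag{7}
$$

**Zeros of $K$.** Let $u=\psi(z)\varphi_0$ and $K(u)=0$. Then $\psi(Z+z')\psi(Z-z')$ is a polynomial of degree at most two in $z'$, so $\psi$ has at most one zero. Since $\psi$ has order at most two, it is a polynomial of degree at most one times the exponential of a quadratic. The same condition excludes a $z^2$ term in the exponent.

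Thus $u$ is a displaced superposition of $\varphi_0$ and $\varphi_1$, with weights $1-s$ and $s$. The condition $\langle a\rangle=0$ fixes the displacement. Up to a phase, the result is $\varphi_0$, $\varphi_1$ or an orbital (3), for which

$$
\langle l\rangle=s^2,\qquad\langle a^2\rangle=(1-s)w.\tag{8}
$$

Write $c_m=\langle\varphi_m,u\rangle$. Expanding (3) shows that $c_1\ne0$ for every zero except $\varphi_0$. For $w=-s$ it also gives

$$
c_2=-\frac s{\sqrt2}\,[1+O(s)],\qquad c_3^2=\frac23s^3\,[1+O(s)].\tag{9}
$$

**Compactness.** Suppose $g,\delta,\kappa\to0$ and $\limsup F(u)\le0$. Then $\|u\|_g$ is bounded, and by lower semicontinuity a subsequence converges in $L^2$ to a zero of $K$. If also $c_1\to0$, that zero is $\varphi_0$. In that case the interaction energy tends to $V_0/2$, so the convergence holds in $\|\cdot\|_g$ as well.

**Kernel of $K_N$.** Apart from the Gaussian factor, the kernel consists of the symmetric, translation-invariant polynomials annihilated by all $(\partial_i-\partial_j)^3$. It contains

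$$
\Phi_L=e_L(z_1-Z,\dots,z_N-Z),
$$

where $e_L$ is the elementary symmetric polynomial and $Z$ is the center of mass. We show that these states exhaust its even part.

Let $D_k=\sum_i\partial_i^k$, so that $D_1=0$ on the kernel. Sum $(\partial_i-\partial_j)^3\partial_i^{k-3}$ and $(\partial_i-\partial_j)^3\partial_i^2\partial_j$ over $i,j$. On the kernel this gives

$$
ND_k=D_3D_{k-3}-3D_2D_{k-2}\quad(k\ge4),\qquad 3D_3^2=4D_2D_4 .
$$

These relations reduce every product of the $D_k$ of even degree $L$ to a multiple of $D_2^{L/2}$. A symmetric homogeneous polynomial is determined by the action of these products. The kernel therefore has dimension at most one in degree $L$.

The multiples can be read off from the particular solution $D_k=N(1-k)$ of the relations. By Newton's identities, this solution assigns to $(-1)^Le_L(\partial)$ the coefficient of $x^L$ in $(1-x)^Ne^{Nx/(1-x)}$. For $L>N$ that coefficient is positive, although $e_L(\partial)=0$. Hence $D_2^{L/2}$ vanishes on the kernel, and there are no kernel states of even degree $L>N$.

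### S3. Proof of Theorem 1

**Step 1: reduction to the ladder.** Fix $N$. Initially $\langle H\rangle\le0$, by the variational principle. From $d\langle H\rangle/d\tau=\dot\kappa\langle\sum q_i\rangle$ and Gronwall's inequality, $\langle H\rangle\le C_N\mu$ at all times. As $g\to0$ and then $\mu\to0$, the states are therefore precompact, and their limit points lie in the even part of $\ker K_N$. The interaction energy converges, so the energy bound forces $\langle L\rangle$ to converge too.

For $\Phi\in\ker K_N$ we have

$$
\langle H\Phi,\Psi\rangle=\mu\big\langle(\Delta L+f\textstyle\sum q_i)\Phi,\Psi\big\rangle+O(\sqrt g).
$$

Integrating in the slow time shows that the limit evolves from $\Phi_0$ under

$$
H_{\rm eff}=\Delta L+\frac f4(B+B^\dagger),
$$

where $B$ is $D_2$ restricted to the kernel. After the pulse, the energy and the distribution of $L$ are conserved. Every later limit point is thus a kernel state with the same distribution of $L$.

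The same energy estimate gives $F\le C\mu$ for the GP orbital. This orbital is even, and $\nu_N\ge\nu_c$, so the compactness argument of S2 proves (c).

**Step 2: matrix elements.** Direct differentiation gives

$$
D_2\Phi_L=-\frac{(N-L+2)(N-L+1)}N\,\Phi_{L-2}.
$$

To find the norms, use the orthogonal expansion

$$
e_L(z)=\sum_k\binom{N-L+k}kZ^k\Phi_{L-k},
$$

with $\|e_L(z)\|^2=\binom NL$ and $\|Z^k\Phi\|^2=k!N^{-k}\|\Phi\|^2$. For $R_L=N^L[(N-L)!/N!]^2\|\Phi_L\|^2$ it yields

$$
\sum_k\frac{R_{L-k}}{k!}=\frac{N^L(N-L)!}{N!\,L!}.
$$

The generating series $\mathcal Y$ of the right-hand side obeys $(N-x\partial_x)\mathcal Y'=N\mathcal Y$ through order $N-1$. Substituting $\mathcal Y=e^x\sum R_Lx^L$ gives

$$
(L+1)(N-L)R_{L+1}=2LR_L+R_{L-1},\qquad R_0=1,\quad R_1=0.
$$

For even $L$ write $R_{L-2}/R_L=L(N-L+1)y_L$. With suitable signs of the normalized states,

$$
B|L\rangle=\sqrt{NL}\,G_L\,|L-2\rangle,\qquad G_L^2=y_L\,\frac{N-L+1}N .
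$$

Eliminating the odd $R_L$ leaves $y_2=1$ and

$$
\frac1{y_{L+2}}=1+\frac{4L}{N-L}+\Gamma_L(1-y_L),\qquad\Gamma_L=1+\frac N{(L-1)(N-L)}.\tag{10}
$$

In particular, $0<y_L\le1$.

**Step 3: their asymptotics.** Put $s_L=\sqrt{L/N}$, $Y_L=(1-s_L)/(1+s_L)$ and $x_L=y_L-Y_L$. Then (10) is equivalent to

$$
x_{L+2}=y_{L+2}\Gamma_LY_L\,x_L-\frac{2s_Ly_{L+2}}{(L-1)(1+s_L)^3}+(Y_L-Y_{L+2}).\tag{11}
$$

The last two terms are $O(s_L/L)$, and $\Gamma_LY_L\le\frac L{L-1}(1+s_L)^{-2}$.

While $Ls_L\le6$, iteration of (10) gives $1-y_{L+2}\le CL^2/N\le C's_L$. Once $Ls_L>6$, Eq. (11) gives

$$
(L+2)|x_{L+2}|\le\frac{L|x_L|}{1+s_L}+Cs_L .
$$

Together these bounds yield $|x_L|\le C\min(s_L,1/L)$. Inserting this in (11) gives $L|x_{L+2}-x_L|\le Cs_L$.

On compact subintervals of $0<s_L<1$, Eq. (11) is a strictly contracting linear recursion for $Lx_L$. Its coefficients converge uniformly to continuous functions of $s_L$. Hence so does $Lx_L$, and $L(x_{L+2}-x_L)\to0$ there.

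Consequently, uniformly for $s_L\le\bar s<1$,

$$
G_L=1-s_L+o(1),\qquad L(G_{L+2}-G_L)=-s_L+o(1).\tag{12}
$$

For $L\ge N/2$ the bound on $x_L$ gives $G_L=1-s_L+O(1/N)$. Both left-hand sides in (12) are thus bounded for all $L$, if we extend the ladder by $G_L=0$ for $L>N$.

**Step 4: motion on the ladder.** Define $S|L\rangle=|L-2\rangle$ with $S|0\rangle=0$, $\hat s=\sqrt{L/N}$ and $\hat w=S\hat s$. Then $[\hat w,L]=2\hat w$, and

$$
[\hat w,B]|L\rangle=\sqrt{L(L-2)}\,(G_L-G_{L-2})|L-4\rangle,
$$
$$
[\hat w,B^\dagger]|L\rangle=\big[(L+2)G_{L+2}-LG_L\big]|L\rangle .
$$

By (12), these commutators equal $-S\hat w$ and $2-3\hat s$, up to errors that are $o(1)$ for $\hat s\le\bar s$ and bounded elsewhere.

Equation (2) implies that $|w|$ changes at a rate of at most $|f|(1-|w|)/2$. We may therefore choose $\bar s$ with $\max|w|<\bar s<1$.

Let $\mathcal D=\|(\hat w-w)\Psi\|$. Since $|\langle\hat w\rangle|\le\langle\hat s\rangle+\sqrt{2/N}$, we have

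$$
\|(\hat s-|w|)\Psi\|\le\mathcal D+o(1).
$$

This also controls the part of $\Psi$ with $\hat s>\bar s$. Furthermore,

$$
S\hat w-\frac{w^2}{|w|}=\Big(S+\frac w{|w|}\Big)(\hat w-w)+\frac w{|w|}S\,(|w|-\hat s).
$$

Comparison with (2) now gives

$$
\dot{\mathcal D}\le\big\|([\hat w,H_{\rm eff}]-i\dot w)\Psi\big\|\le C\mathcal D+o(1).
$$

Since $\mathcal D(0)=0$, it follows that $\mathcal D\to0$. Thus $L/N\to s^2$ in mean square, and $\langle B\rangle/N\to(1-s)w$.

**Step 5: the density matrix.** Let $\mathbb P$ be a de Finetti measure of kernel states with this distribution of $L$. The identity $\langle K_N\rangle=0$ becomes

$$
0=\int K\,d\mathbb P+\nu_c\Big(s^2-\int\langle l\rangle\,d\mathbb P\Big).
$$

Both terms are nonnegative, the second by Fatou's lemma, so both vanish. Fatou's lemma also gives $\int\langle l\rangle^2d\mathbb P\le s^4$. Hence $K=0$ and $\langle l\rangle=s^2$ almost surely. The measure is therefore supported on rotations of $u_+$. It is inversion symmetric, which proves (b).

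No angular momentum is lost in the limit, so the expectation of $a^2$ converges as well. At the end of the pulse, $\int\langle a^2\rangle\,d\mathbb P=(1-s)w$. By (8), every orbital in the support has $|\langle a^2\rangle|=(1-s)|w|$. The average can have this modulus only if $\langle a^2\rangle$ is constant, which leaves only $u_+$ and $u_-$. This proves (a). ∎

### S4. Proof of Theorem 2

Except in Steps 2, 4 and 5, $o(1)$ refers to $\varepsilon\to0$, with $g$ as small as necessary for each $\varepsilon$.

**Step 1: the energy landscape.** Use the canonical coordinates

$$
u=\sqrt{1-\|\xi\|^2}\,\varphi_0+\xi,\qquad\xi=c_2\varphi_2+c_3\varphi_3+r,\qquad r\perp\varphi_0,\varphi_2,\varphi_3 .
$$

Modulo phase, the GP equation is $J\dot\xi=\nabla F$ with $J=2i$.

By (7), the Hessian of $K$ at $\varphi_0$ is diagonal in the $c_m$. It vanishes for $m=2,3$, is positive otherwise, and grows linearly in $m$. Near $\varphi_0$, the functional $F$ is therefore strictly convex in $r$. This convexity, and bounds on all derivatives of $F$, are uniform in $g$ in the norm $\|\cdot\|_g$.

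The implicit function theorem gives a smooth minimizer $r_0(c_2,c_3)$ and a smooth reduced energy $E(c_2,c_3)$. Higher Landau levels change $E$ by $O(g)$. With the uniform derivative bounds, this shows that $E$ converges with all derivatives to its LLL version as $g\to0$.

Let $k\ge0$ be that version at $\delta=\kappa=0$. Assign the weights $1,\frac32,3,4$ to $c_2,c_3,\delta,\kappa$. The rotation-invariant monomials of weights $2,3,4,5$ are $|c_2|^2$, $|c_3|^2$, $|c_2|^4$ and $|c_2c_3|^2$, one for each weight. Since $k$ vanishes on the curve (9), their coefficients vanish in turn.

The weight-six part is a nonnegative Hermitian form in $(c_3^2,c_2^3)$, and (9) supplies a null vector. Hence

$$
k=\beta\,|c_3^2+\alpha c_2^3|^2+(\text{weight}\ge7),\qquad\alpha=\frac{4\sqrt2}3 .\tag{13}
$$

To see that $\beta>0$, set $c_2=0$. Threefold symmetry gives $\psi\propto1+bz^3+\lambda b^2z^6+O(b^3)$. At order $b^2$, the coefficients of $Z^2z'^4$ and $z'^6$ in $\psi(Z+z')\psi(Z-z')$ are $3+30\lambda$ and $2\lambda-1$. They cannot both vanish, so (7) is positive at order $|b|^4$.

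Since $r_0$ is of second order at $g=\delta=\kappa=0$, the only further terms of weight at most six are

$$
\delta\,(2|c_2|^2+3|c_3|^2)+\frac\kappa{\sqrt2}\,\mathrm{Re}\,c_2 .
$$

Choose $d=\alpha\beta/3$. On the plateau $\delta=d\varepsilon^3$ and $\kappa=4\sqrt2\,\delta\varepsilon$. Set $c_2=-\varepsilon+\varepsilon^{3/2}b_2$ and $c_3=\varepsilon^{3/2}b_3$. Then, locally and with all derivatives,

$$
\varepsilon^{-6}(E+2\delta\varepsilon^2)\to2d|b_2|^2+\alpha\beta|b_3|^2+\beta|b_3^2-\alpha|^2 .\tag{14}
$$

The part quadratic in $b_3$ is $\alpha\beta\,[3(\mathrm{Im}\,b_3)^2-(\mathrm{Re}\,b_3)^2]$. So there is an even stationary state $u_*$, with energy

$$
F_*=-2\delta\varepsilon^2+(\beta\alpha^2+o(1))\,\varepsilon^6 .\tag{15}
$$

Its Hessian is positive definite in the even sector. In the odd sector it is invertible, with exactly one negative direction.

By (R4), there is one unstable eigenvalue $\gamma>0$, and its eigenvector is odd. The linearized group is a compact perturbation of a unitary group. On the complementary invariant subspace it therefore grows more slowly than any exponential.

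**Step 2: the ramp-up.** Let the ramp last a time $T$. On the scale $c_2=O(\varepsilon)$, the even reduced energy is dominated in $C^2$ by $2\delta|c_2|^2+\kappa\,\mathrm{Re}\,c_2/\sqrt2$. This gives a smooth branch $\xi_\kappa$ of nondegenerate even local minima ending at $u_*$. It starts at the GP ground state, which is a radial critical point close to $\varphi_0$.

The deviation $\chi=\xi-\xi_\kappa$ is even and has the Hamiltonian

$$
\mathcal E=F(\xi_\kappa+\chi)-F(\xi_\kappa)-\mathrm{Re}\langle J\dot\xi_\kappa,\chi\rangle .
$$

It satisfies

$$
\mathcal E\ge c\|\chi\|_g^2-\frac C{T^2},\qquad|\dot{\mathcal E}|\le C\Big(\frac{\|\chi\|_g^2}T+\frac{\|\chi\|_g}{T^2}\Big).
$$

Gronwall's inequality gives $\|\chi\|_g=O(1/T)$. Energy conservation then keeps the GP orbital $u(\tau)$ within $O(1/T)$ of $u_*$ on a plateau of any length.

The many-body energy follows the GP energy. Indeed, let $e(\tau)=\limsup_N\langle H\rangle/N-F(u(\tau))$, so that $e(0)=0$. The operator $q$ is form-bounded by the one-body energy. Trace-norm convergence and Fatou's lemma therefore bound the limiting error in $\langle q\rangle$ by $Ce$. Thus $e(\tau)\le C\int_0^\tau e$, and $e=0$. On the plateau,

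$$
\lim_N\langle H\rangle/N=F_*+O(T^{-2}).\tag{16}
$$

**Step 3: the GP orbit leaving $u_*$.** Consider a nonconstant orbit of energy $F_*$ that tends to $u_*$ as $\tau\to-\infty$. Write $p=(c_2,c_3)$ and $r=r_0(p)+\varrho$. The right-hand side of (14) grows at infinity, so $b_2$ and $b_3$ stay bounded. Energy conservation gives

$$
|p-p_*|\le C|c_3|,\qquad\|\varrho\|_g\le C\varepsilon^{3/2}|c_3|,\qquad|\nabla E|\le C\varepsilon^3|c_3| .
$$

Since $r_0'=O(\varepsilon)$, we also have $|\dot p|\le C\varepsilon^{5/2}|c_3|$. Testing the GP equation against the tangent vectors of the graph of $r_0$ gives

$$
\frac d{d\tau}\big(Jp+r_0'^{\,\mathsf T}J\varrho\big)=\nabla E+O\big(\varepsilon^2|\dot p|+|\dot p|\,\|\varrho\|_g+\|\varrho\|_g^2\big).
$$

The error is $O(\varepsilon^{9/2}|c_3|)$, and the correction inside the derivative is $O(\varepsilon^{5/2}|c_3|)$. Absorbing that correction into $b_3$, we obtain

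$$
i\dot b_3=\varepsilon^3\big[\alpha\beta(b_3-2b_3^*)+2\beta|b_3|^2b_3+o(1)|b_3|\big].
$$

The linear part is a planar saddle with rates $\pm\sqrt3\,\alpha\beta\varepsilon^3$. In a small disc of $\varepsilon$-independent radius, the unstable coordinate of our orbit exceeds the stable one, since otherwise the orbit would grow backward in time. The unstable coordinate then grows at a rate comparable to $\varepsilon^3$ until the orbit leaves the disc. Hence $\gamma$ is comparable to $\varepsilon^3$, and

$$
|c_3|^2\ge c\,\varepsilon^3\quad\text{during a time interval of length }c/\gamma,\tag{17}
$$

with $c$ independent of $\varepsilon$ and $g$.

**Step 4: growth of quantum fluctuations.** Constants may now depend on $\varepsilon$ and $g$, but not on $N$ or on large $T$. Let the plateau begin at $\tau=0$.

*An adapted norm.* Choose the phase of $u(\tau)$ so that $\langle u_*,u\rangle>0$. Write $i\dot u=h_uu$ and $Q=1-|u\rangle\langle u|$. The linearized equation is

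$$
i\dot\xi=h_u\xi+2Q\big[u\;W*\mathrm{Re}(u^*Q\xi)\big].
$$

Let $U$ be its propagator. Its generator differs from that at $u_*$ by $O(1/T)$ in norm, so the splitting of Step 1 persists.

There is thus an unstable coordinate $x_\tau(\xi)=2\,\mathrm{Re}\langle\chi_\tau,\xi\rangle$, with $\chi_\tau$ odd. It is $O(1/T)$-close to its stationary counterpart $x_*$ and grows at a rate $\gamma(\tau)=\gamma+O(1/T)$. The complementary projection obeys $\|U(\tau',\tau)\Pi_\tau\|\le Ce^{\gamma(\tau'-\tau)/10}$. Define

$$
m_\tau(\xi)=x_\tau(\xi)^2+\int_\tau^\infty e^{-\frac32\gamma(\tau'-\tau)}\|U(\tau',\tau)\Pi_\tau\xi\|^2\,d\tau' .
$$

This form is uniformly equivalent to $\|\xi\|^2$. Along linearized solutions,

$$
\dot m=2\gamma(\tau)x^2+\tfrac32\gamma\,(m-x^2)-\|\Pi\xi\|^2\le2\gamma(\tau)\,m.\tag{18}
$$

Split $m=m_1+\mathrm{Re}\langle m_2,\xi\otimes\xi\rangle$, with $m_1$ phase invariant. By Duhamel's formula, the antilinear part of $U(\tau',\tau)$ has Hilbert-Schmidt norm at most $Ce^{1.2\gamma(\tau'-\tau)}$. Hence $\|m_2\|$ is uniformly bounded. By (18), so are the time derivatives of $m_1$ and $m_2$ in the one-body interaction picture.

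*Two rules.* For a bounded self-adjoint $k$-body operator $O$, let $\hat O$ be $N$ times its average over all $k$-tuples of distinct particles. Call $\langle v^{\otimes k},Ov^{\otimes k}\rangle$ its symbol, and write $v=\sqrt{1-\|\xi\|^2}\,u+\xi$ with $\xi\perp u$. Let $\mathsf D=\partial_\tau+i[H,\cdot\,]$.

(i) Up to an operator of norm $O(1)$, $\mathsf D\hat O$ is the $(k+1)$-body operator whose symbol is the derivative of the original symbol along the GP flow. Indeed, interactions inside a tuple contribute $O(1)$, and those with an outside particle give the mean-field term.

(ii) Suppose the symbol is $O_2(\xi)+O(\|\xi\|^3)$, with $O_2$ quadratic. Then, in the Fock space of particles outside $u$,

$$
\pm\big(\hat O-{:}O_2{:}\big)\le C(\mathcal N+1)^{3/2}/\sqrt N,\qquad\pm\hat O\le C(\mathcal N+1).
$$

To see this, insert $1=|u\rangle\langle u|+Q$ on all $2k$ legs. A term with $j$ factors $Q$ is bounded by $CN^{1-j/2}(\mathcal N+1)^{j/2}$, and $\mathcal N\le N$. The terms with $j\le1$ vanish. Those with $j=2$ give ${:}O_2{:}$ with factors $1+O((\mathcal N+1)/N)$.

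*Quantizing the norm.* Let $M$ be the two-body operator with symbol $m_1+(1-\|\xi\|^2)\,\mathrm{Re}\langle m_2,\xi\otimes\xi\rangle$, plus a large constant. With $\Xi=\sqrt{1-\mathcal N/N}$, it equals $\Xi\,{:}m{:}\,\Xi+(1-\Xi^2)\,{:}m_1{:}$ up to a bounded operator. By (R3),

$$
c(\mathcal N+1)\le M\le C(\mathcal N+1).
$$

The operator $M$ changes $\mathcal N$ by at most two, so its double commutator with $\sqrt{\mathcal N+1}$ is bounded. Hence

$$
\mathrm{Re}\langle(\mathcal N+1)\Psi,M\Psi\rangle\ge c\|(\mathcal N+1)\Psi\|^2-C\|\Psi\|^2 .
$$

This gives $(\mathcal N+1)^2\le CM^2$, and therefore $(\mathcal N+1)^{3/2}\le CM^{3/2}$.

*Fixed times.* Define

$$
X=N^{-1/2}\sum_i\big(|u\rangle\langle\chi_\tau|+|\chi_\tau\rangle\langle u|\big)_i .
$$

By (R2), at fixed $\tau$ the law and the moments of $X$ tend to those of a centered Gaussian. Its standard deviation $\Lambda(\tau)$ is positive and obeys $\dot\Lambda=\gamma(\tau)\Lambda$.

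The equality in (18), the two rules and (R3) give

$$
\mathsf DM\le\tfrac32\gamma M+CX^2+C+CM^{3/2}/\sqrt N .
$$

At fixed times the last term is negligible, by (R2). Since $\Lambda^2$ grows faster than $e^{3\gamma\tau/2}$, there is an $N$-independent time $\tau_1$ with $\langle M\rangle_{\tau_1}\le C\Lambda(\tau_1)^2$ for large $N$. Here $\tau_1$ may depend on $T$, but $C$ does not.

*Long times.* Put $\vartheta=e^{-\gamma(\tau-\tau_1)}$. The inequality in (18), the two rules and (R3) give

$$
\mathsf DM\le(2\gamma(\tau)+\vartheta)\,M\big(1+C_0\sqrt{M/N}\big)+C/\vartheta .
$$

Consider the function

$$
\Theta(x)=\frac x{(1+C_0\sqrt{x/N})^2}.
$$

Its reciprocal is a positive combination of $x^{-1}$, $x^{-1/2}$ and $1$, so $\Theta$ is operator monotone. Its Fréchet derivative at $M$ therefore preserves operator inequalities. On functions of $M$, this derivative acts as multiplication by $\Theta'(M)$.

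Now $\Theta'\le1$ and $x(1+C_0\sqrt{x/N})\,\Theta'=\Theta$. It follows that

$$
\mathsf D\Theta(M)\le(2\gamma(\tau)+\vartheta)\,\Theta(M)+C/\vartheta .
$$

Also $\Theta(M)\ge cM$, because $M\le CN$. Integration yields

$$
\langle\mathcal N+1\rangle_\tau\le C\Lambda(\tau)^2\qquad\text{for all }\tau\ge\tau_1 .\tag{19}
$$

The two rules also give $\mathsf DX=\gamma(\tau)X+\mathcal R$, with $\pm\mathcal R\le C(\mathcal N+1)/\sqrt N$. Thus, for real $\lambda$,

$$
\frac d{d\tau}\langle e^{i\lambda X/\Lambda}\rangle=\frac{i\lambda}\Lambda\int_0^1\big\langle e^{i\theta\lambda X/\Lambda}\,\mathcal R\,e^{i(1-\theta)\lambda X/\Lambda}\big\rangle\,d\theta .
$$

These unitaries rotate each particle by an angle $O(N^{-1/2})$, so they change $\mathcal N+1$ by at most a constant factor. By (19), the derivative is at most $C_\lambda\Lambda/\sqrt N$ in modulus. Integrating from $\tau_1$ gives

$$
\big|\langle e^{i\lambda X/\Lambda}\rangle_\tau-e^{-\lambda^2/2}\big|\le C_\lambda\frac{\Lambda(\tau)}{\sqrt N}+o(1)\qquad(N\to\infty).\tag{20}
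$$

**Step 5: macroscopic odd occupation.** Define $\tau_N=O(\ln N)$ by $\Lambda(\tau_N)=\sqrt N$. Take any sequence with $T\to\infty$ and with $N\to\infty$ sufficiently fast. Along a subsequence, let $\mathbb P_\tau$ be the de Finetti measure at time $\tau_N+\tau$. By (R1), it is the law of a random GP orbit $v(\tau)$.

Equations (19) and (20) become

$$
\mathbb E\,\mathrm{dist}(v(\tau),u_*)^2\le Ce^{2\gamma\tau},\qquad
\Big|\mathbb E\,e^{i\lambda e^{-\gamma\tau}x_*(v(\tau))}-e^{-\lambda^2/2}\Big|\le C_\lambda e^{\gamma\tau}.
$$

Distances are taken in $L^2$ modulo phase, and $x_*(v)$ denotes the limiting symbol of $\sqrt N X$.

By the first bound, almost every orbit approaches $u_*$ at least as fast as $e^{\gamma\tau/2}$ when $\tau\to-\infty$. It therefore lies on the one-dimensional strong unstable manifold. This manifold consists of $u_*$ and two mirror-image orbits $v_\pm$, so

$$
v(\tau)=v_\pm\big(\tau+\gamma^{-1}\ln|\mathcal Z|\big),\qquad\mathcal Z=\lim_{\tau\to-\infty}e^{-\gamma\tau}x_*(v(\tau)).
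$$

By the second bound, $\mathcal Z$ is a standard normal variable.

Lower semicontinuity gives $F(v)\ge F_*$, while (16) gives $\mathbb EF(v)\le F_*$. Hence $F(v_\pm)=F_*$, the approach to $u_*$ holds in $\|\cdot\|_g$, and Step 3 applies.

Choose $\tau_0$ so that $1\le|\mathcal Z|\le e^c$ corresponds to the interval (17). This event has a probability independent of $\varepsilon$ and $g$. End the plateau at $\tau_N+\tau_0$. Since the sequence was arbitrary, the fraction of particles in odd orbitals satisfies

$$
n_{\rm o}\ge c\,\varepsilon^3\tag{21}
$$

for all large $T$ and then all large $N$, with $c$ depending only on $\sigma$.

**Step 6: permanence.** Let $\varpi=\frac32\beta\alpha^2\varepsilon^4$ and define

$$
\hat I=H-\sum_ij_i,\qquad j=(\delta+\varpi)l+\kappa q .
$$

This is $H$ with $\kappa$ replaced by $0$ and $\delta$ by $-\varpi$. It is conserved in the round trap. Let $I$ be its GP functional.

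*Upper bound.* Up to $O(\sqrt g)$ in expectation, $j$ is the oscillator $(\delta+\varpi)a^\dagger a+\kappa(a^2+a^{\dagger2})/4$. Its frequency is

$$
\sqrt{(\delta+\varpi)^2-\kappa^2/4}=\delta\,(1+o(1)),
$$

and its ground state is even, with energy $-2\delta\varepsilon^2+2\varpi\varepsilon^2+O(\varepsilon^7)$. Every odd particle carries at least one quantum of this oscillator. Equations (15), (16) and (21) therefore give, at the end of the plateau,

$$
\langle\hat I\rangle/N\le-(2\beta\alpha^2+2c')\,\varepsilon^6,\tag{22}
$$

with $c'>0$ independent of $\varepsilon$.

During the ramp-down,

$$
\frac{d\langle\hat I\rangle}{d\tau}=-(\delta+\varpi)\frac{d\langle L\rangle}{d\tau}-\kappa\frac{d\langle\sum q_i\rangle}{d\tau}.
$$

The interaction commutes with $L$ and with $\sum q_i$, so both derivatives are $O(N)$. A sufficiently short, $N$-independent ramp thus preserves (22) with $c'$ in place of $2c'$.

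*Lower bound.* We claim that, for a constant $C'$ and every normalized orbital,

$$
I+C'\varepsilon^3\big(|c_1|^2+|c_3|^2\big)\ge-(2\beta\alpha^2+o(1))\,\varepsilon^6 .\tag{23}
$$

Suppose the left-hand side is negative. Since $I\ge-C\varepsilon^4$, we have $|c_1|^2=O(\varepsilon)$. By the compactness argument of S2, the orbital is close to $\varphi_0$. Step 1 then bounds the left-hand side from below by

$$
k(c_2,c_3)-(2+o(1))\,\varpi|c_2|^2+\tfrac12C'\varepsilon^3|c_3|^2-o(\varepsilon^6).
$$

There are two cases.

- If $|c_3|^2\ge\alpha|c_2|^3/2$, drop $k\ge0$ and minimize over $|c_2|$. The result is at least $-(C/C'^2+o(1))\varepsilon^6$, which suffices for large $C'$.
- Otherwise (13) gives $k\ge\beta\alpha^2|c_2|^6/5$, so negativity forces $|c_2|\le C\varepsilon$. For large $C'$, the term $\frac12C'\varepsilon^3|c_3|^2$ absorbs the cross term of (13). What remains is $\beta\alpha^2(|c_2|^6-3\varepsilon^4|c_2|^2)-o(\varepsilon^6)$, whose minimum is the right-hand side of (23).

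By (R1), inequality (23) passes to all $N$-body states, with an error per particle that vanishes as $N\to\infty$. Compare it with the conserved value of $\hat I$. At every later time, $\varphi_1$ and $\varphi_3$ together must hold at least $c'\varepsilon^3N/(2C')$ particles. The leading odd natural orbital $\phi$ holds at least half this number.

**Step 7: density and winding.** On the plateau $\langle H\rangle\le0$. Decompose

$$
H=H|_{\delta=\kappa=0}+\frac\delta2L+\sum_i\Big(\frac\delta2l+\kappa q\Big)_i .
$$

For large $N$, the first term is at least $-O(g)N$, by (7) and (R1). The oscillator bound shows that the last has expectation at least $-C\delta\varepsilon^2N$. Hence $\langle L\rangle\le C\varepsilon^2N$.

This bound survives the short ramp and is conserved afterward. Conservation of $\hat I$ keeps $\langle n_-\rangle=O(g)$ per particle. The fraction of particles outside $\varphi_0$ is therefore $O(\varepsilon^2)$. The trace distance between $\rho^{(1)}/N$ and $|\varphi_0\rangle\langle\varphi_0|$ is then $O(\varepsilon)$, which proves (b).

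At finite $N$ the orbital $\phi$ is smooth and odd, so $\phi(0)=0$. Its macroscopic occupation implies $\langle n\rangle_\phi\le C/\varepsilon$ and $\langle n_-\rangle_\phi\le Cg/\varepsilon^3$. As $g\to0$, its higher-level part tends to zero in $H^1_{\rm loc}$. Its LLL part stays in a compact set of nonzero odd LLL functions.

By compactness, each such function is bounded away from zero on a centered annulus inside the unit disc, with uniform bound and width. By Fubini's theorem and the one-dimensional Sobolev inequality, the higher-level part is uniformly small on some circle in that annulus. On this circle, $\phi$ has the winding number of its LLL part. That number counts the zeros of an odd entire function, so it is positive and odd. This proves (a).

Finally, if $t_f=o(\ln N)$, then (R2) gives $\langle\mathcal N\rangle=o(N)$ at the end of the pulse. ∎
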